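\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bK}{\mathbf K}
\newcommand{\bY}{\mathbf Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Algebraic K-theory of geometric fields:\\ the failure of equivariant rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a field containing an algebraically closed field, and let $G$ be its absolute Galois group. Carlsson and Joshua state a rigidity theorem for Borel-style $G$-equivariant cohomology, and deduce that $\bK(BG)^\wedge_\ell\simeq\bK(F)^\wedge_\ell$. We cannot give a simpler proof of that theorem at full strength, because it is false. We show by a short argument that the equivalence holds exactly when $\ell$ does not divide the order of $G$. A second counterexample to rigidity does not depend on how the limits defining the theory are taken.

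In the last part we consider Carlsson's other model of $BG$, built from towers of tori when $G$ is pro-$\ell$. For that model rigidity holds exactly when $G$ is abelian.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine when the completed algebraic K-theory of a geometric field is that of the classifying space of its Galois group. Let $k$ be algebraically closed, let $\ell$ be a prime invertible in $k$, and let $F\supseteq k$ have separable closure $\bar F$ and absolute Galois group $G$. Suslin \cite{Sus} proved that $k$ and $\bar F$ have the same mod-$\ell$ K-theory. The main theorem of Carlsson and Joshua \cite{CJ} asserts a $G$-equivariant form of this, with the consequence
\begin{equation}\label{claim}
\bK(BG)^\wedge_\ell\simeq \bK(F)^\wedge_\ell .
\end{equation}
This is the first of two steps toward Carlsson's conjecture \cite{C11} that $\bK(F)^\wedge_\ell$ is a derived completion of the K-theory of representations of $G$.

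\emph{Both the rigidity theorem and \eqref{claim} are false as stated.} In place of a proof we therefore give counterexamples, and prove sharp corrected statements for K-theory.

The first obstruction is visible for $G=\Z_\ell$. Let $\chi_b$ be a faithful character of $\Z/\ell^b$. The approximations to $BG$ are quotients of products of spaces $\mathbb A^{s(b)}-0$. Their $K_0$ is the representation ring modulo the elements $(1-\chi_b)^{s(b)}$, and these vanish mod $\ell$ once $s(b)\ge\ell^b$. Thus $1-\chi_1$ is nonzero in the mod-$\ell$ K-theory of $BG$, although it maps to zero in $K_0(F)$.

One might hope that a different model of $BG$ removes the difficulty. Carlsson's tower model \cite{C13} does kill these classes. We find a second obstruction there, in $K_1$, which comes from representations of Heisenberg groups. Carlsson proved his conjecture for topologically finitely generated abelian $G$, and he suspected that it would need modification for non-abelian $G$ (see the introduction to the arXiv version of \cite{C11}). The closest earlier computation known to us is Lawson's, of the derived completion of the representation ring of the $\ell$-adic Heisenberg group \cite{Law}.

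The rest of this section fixes notation and states the results. Section 2 collects three facts about the Borel construction. Section 3 uses them to decide rigidity for that construction, and locates the error in \cite{CJ}. Section 4 treats the tower model and is independent of Sections 2 and 3.

\subsection{Statement of results}

Let $\{F_a\}$ be the finite Galois extensions of $F$ in $\bar F$, ordered by inclusion, with groups $G_a$. We regard $\Spec\bar F$ as the pro-scheme $\{\Spec F_a\}$. Representations are continuous and finite dimensional over $k$, and $R(-)$ is their Grothendieck ring. We freely use localization, d\'evissage, homotopy invariance and descent for free actions in equivariant K-theory \cite{Th}.

For each index $b$ choose a representation $W_b$ of $G_b$ and non-empty invariant open sets $U_{b,m}\subseteq W_b^m$, $m\ge1$, on which $G_b$ acts freely. We require that the codimension of $W_b^m-U_{b,m}$ tend to infinity with $m$, and that
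\begin{equation}\label{gadget}
(U_{b,m}\times W_b)\cup(W_b^m\times U_{b,1})\subseteq U_{b,m+1}.
\end{equation}
The admissible gadgets used in \cite{CJ} have these properties. We embed $U_{b,m}$ in $U_{b,m+1}$ by $x\mapsto(x,0)$. For a non-decreasing function $s$ from indices to positive integers, put $U_a^s=\prod_{b\le a}U_{b,s(b)}$.

Let $\bY=\{Y_a\}$ be $\Spec\bar F$, or an inverse system of smooth quasi-projective $G_a$-varieties, or a product of the two. The definition in \cite[\S2.3]{CJ} is
\begin{equation}\label{borel}
\HH_G(\bY,E)=\holim_s\,\colim_a\,\HH(U_a^s\times_{G_a}Y_a,E),
\end{equation}
where $\HH$ is Nisnevich hypercohomology, and $\bK(BG)=\HH_G(\Spec k,\bK)$. (A further limit over slice truncations $P_{\le t(a)}E$ also appears there. It has no effect, since $t(a)$ may be taken large compared with the dimension of the $a$-th scheme.)

We write $\bK_\ell=\bK\wedge M$, where $M$ is the mod-$\ell$ Moore spectrum or a positive smash power of $H\Z/\ell$. By Nisnevich excision, $\HH(X,\bK_\ell)=\bK(X)\wedge M$ for the schemes above. In particular its $\pi_0$ is $K_0(X)/\ell$. The completion in \eqref{claim} is formed in \cite{CJ} by totalizing over the smash powers of $H\Z/\ell$. This is ordinary $\ell$-completion: the two agree on connective spectra \cite[Theorem 6.6]{Bou}, and totalization and $\ell$-completion both commute with $\holim_s$.

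The main theorem of \cite{CJ} asserts, for a class of spectra that explicitly includes $\bK$, that
\[
\rho_\bY:\HH_G(\bY,\bK_\ell)\longrightarrow\HH_G(\bY\times\Spec\bar F,\bK_\ell)
\]
is a weak equivalence for all $F$ and $\bY$, and that \eqref{claim} holds.

\begin{theorem}\label{A}
{\rm(i)} If every $G_a$ has order prime to $\ell$, then $\rho_\bY$ is a weak equivalence for every system $\bY$ of smooth quasi-projective varieties, and \eqref{claim} holds.

{\rm(ii)} Otherwise $\rho_{\Spec k}$ is not injective on $\pi_0$, and the two sides of \eqref{claim} have non-isomorphic $\pi_0$.
\end{theorem}

For example, \eqref{claim} fails for $\mathbb C(t)$ and for $\mathbb C((t))$, at every prime. Part (ii) uses rapidly growing functions $s$. The next result shows that restricting these functions does not restore rigidity.

\begin{theorem}\label{B}
Let $C$ be an elliptic curve over $k$, let $F=k(C)$, and let $\bY=C$ with trivial action. There is a class $\delta\in K_0(C_F)$ whose pull-back lies outside the image of
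\[
K_0\big((U_a^s/G_a)\times C\big)/\ell\longrightarrow K_0\big((U_a^s\times_{G_a}\Spec F_a)\times C\big)/\ell
\]
for every $a$ and $s$. Hence $\rho_\bY$ is not surjective on $\pi_0$, even if $s$ in \eqref{borel} is fixed or restricted to constant functions.
\end{theorem}

Now suppose that $G$ is pro-$\ell$. Let $\cE$ be Carlsson's product of towers of tori, recalled in Section 4 and denoted $EG^C_F$ in \cite{CJ}. The second main theorem of \cite{CJ}, deduced there from the first, asserts that
\[
\eta:\bK^G(\cE)\longrightarrow\bK^G(\cE\times\Spec\bar F)
\]
is a mod-$\ell$ equivalence.

\begin{theorem}\label{C}
Let $G$ be pro-$\ell$. If $G$ is abelian, then $\eta$ is a mod-$\ell$ equivalence. Otherwise $\eta/\ell$ is not injective on $\pi_1$.
\end{theorem}

\begin{remarks}
(i) The second case includes the fixed field of a Sylow pro-$\ell$ subgroup of the absolute Galois group of $k(t)$, for which $G$ is free pro-$\ell$.

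(ii) The preprint \cite[\S1]{C13} identifies the $\ell$-completion of $\eta$ with the map in Carlsson's conjecture. Granting that identification, Theorem \ref{C} disproves the conjecture for every non-abelian pro-$\ell$ group $G$ as above. Our theorems do not depend on it.

(iii) We do not decide whether the colimit of the mod-$\ell$ \emph{motivic cohomology} of the $BG_a$ is that of $F$.
\end{remarks}

\section{Borel style K-theory for actions of the absolute Galois group}

We first identify the target of $\rho_{\Spec k}$, and then construct a map that detects classes in its source.

\begin{lemma}\label{target}
The map $\bK(F)\to\HH_G(\Spec\bar F,\bK)$ is a weak equivalence.
\end{lemma}

\begin{proof}
By Galois descent, $U_a^s\times_{G_a}\Spec F_a$ is the product over $F$ of twisted forms $U'_{b,s(b)}$, where $U'_{b,m}$ is open in the $m$-th power of an $F$-vector space. Since $F$ is infinite, these schemes have rational points, so $K_*(F)$ injects into the K-groups of the product.

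Choose $u_b\in U'_{b,1}(F)$. By \eqref{gadget}, the homotopies $(x,tu_b)$ and $((1-t)x,u_b)$ join the embedding $U'_{b,m}\to U'_{b,m+1}$ to a constant map. So the transition map from $s+1$ to $s$ has image in $K_*(F)$. The cofibres of the maps $\bK(F)\to\colim_a\bK(U_a^s\times_{G_a}\Spec F_a)$ therefore have pro-zero homotopy groups, and their homotopy limit is contractible.
\end{proof}

The next lemma is a standard general position argument; compare \cite{Tot} and \cite[\S4.2]{MV}.

\begin{lemma}\label{move}
Let a subgroup $P\subseteq G_b$ act freely on an invariant open subset $X$ of a representation. For all large $m$ there is a $P$-equivariant morphism $X\to U_{b,m}$.
\end{lemma}

\begin{proof}
Equivariant maps $X\to W_b^m$ are the sections of a vector bundle on the quasi-affine variety $X/P$. Choose a finite dimensional space $\Gamma$ of sections that generates it. Evaluation $\Gamma\to W_b^m$ is then onto at every point of $X$. If $W_b^m-U_{b,m}$ has codimension greater than $\dim X$, the set of pairs $(x,f)\in X\times\Gamma$ with $f(x)\notin U_{b,m}$ has dimension less than $\dim\Gamma$. So it does not project onto $\Gamma$.
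\end{proof}

We combine this with the nilpotence of Euler classes, in the manner of Atiyah and Segal \cite{AS}.

\begin{proposition}\label{detect}
Let $P\subseteq G$ be a closed pro-$\ell$ subgroup. For some $s$, restriction of representations factors as
\[
R(G)\longrightarrow\colim_a K_0(U_a^s/G_a)\longrightarrow R(P)/\ell .
\]
\end{proposition}

\begin{proof}
Let $P_b$ be the image of $P$ in $G_b$. There are nonzero representations $V_{b,j}$ of $P_b$, finite in number, such that $P_b$ acts freely on $X_b=\prod_j(V_{b,j}-0)$. Indeed, take one on which a central subgroup of order $\ell$ acts by non-trivial scalars, and apply induction to the quotient. (This observation is also in \cite[\S2]{CJ}.)

The Euler class $e(V)=\sum(-1)^i\Lambda^iV^*$ of a nonzero representation of $P_b$ has rank zero. For $n=|P_b|$, the Adams operation $\psi^n$ is the rank, and $\psi^n(y)\equiv y^n$ mod $\ell$. Hence $e(V^{\oplus n})=e(V)^n$ is divisible by $\ell$. Replacing each $V_{b,j}$ by $V_{b,j}^{\oplus n}$ keeps the action free, so we may assume that $e(V_{b,j})\in\ell R(P_b)$.

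Each index has finitely many predecessors. By Lemma \ref{move} we can therefore choose a non-decreasing $s$ and $P_b$-maps $X_b\to U_{b,s(b)}$ for all $b$. Pull-back along their product gives
\[
K_0^{G_a}(U_a^s)\to K_0^{P_a}\Big(\prod_{b\le a}X_b\Big)=R(P_a)/\big(e(V_{b,j}):b\le a\big)\to R(P_a)/\ell ,
\]
where the equality comes from localization and homotopy invariance. These maps are compatible as $a$ varies, and we take their colimit.
\end{proof}

\section{Rigidity and its failure for mod-$\ell$ Borel style K-theory}

\noindent{\bf Proof of Theorem \ref{A}(i).}
We use Suslin's theorem in the following form \cite{Sus,Tab}: for a smooth $k$-variety $Z$, the map $K_*(Z;\Z/\ell)\to K_*(Z_{\bar F};\Z/\ell)$ is an isomorphism.

For a Galois cover $p:Z\to Z/G_a$ of noetherian schemes, $p^*p_*=\sum_{g\in G_a}g$. The map $p_*p^*$ is multiplication by $[p_*\mathcal O]$, which is $|G_a|$ plus a nilpotent element. As $|G_a|$ is prime to $\ell$, it follows that
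\[
K_*(Z/G_a;\Z/\ell)=K_*(Z;\Z/\ell)^{G_a}.
\]
Fix $s$, put $Z_a=U_a^s\times Y_a$, and apply this to $Z_a$ and $Z_a\times\Spec F_a$. On mod-$\ell$ homotopy groups, the map
\[
\colim_a\bK(Z_a/G_a)\to\colim_a\bK(Z_a\times_{G_a}\Spec F_a)
\]
is then obtained by taking $G$-invariants of the isomorphism
\[
\colim_aK_*(Z_a;\Z/\ell)\to\colim_aK_*((Z_a)_{\bar F};\Z/\ell).
\]
So it is a mod-$\ell$ equivalence. It is therefore an equivalence after smashing with $M$, and after $\ell$-completion. Now take $\holim_s$. For \eqref{claim}, put $\bY=\Spec k$ and use Lemma \ref{target}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{A}(ii).}
Let $P$ be a Sylow pro-$\ell$ subgroup of $G$. Choose $a$ such that its image $P_a$ has order $n>1$. Define a class function on $G_a$ by
\[
x(g)=\begin{cases}n&\text{if $\ell$ divides the order of $g$,}\\0&\text{otherwise.}\end{cases}
\]
A nilpotent subgroup of $G_a$ has the form $Q\times Q'$, where $Q$ is its Sylow $\ell$-subgroup. On it $x$ is inflated from the virtual character $n-(n/|Q|)\,\mathrm{reg}_Q$. By Brauer's theorem, a class function whose restrictions to all nilpotent subgroups are virtual characters is itself one \cite[\S11.1]{Ser}. So $x$ defines an element of $R(G)$. In positive characteristic we apply the decomposition map \cite[\S15]{Ser}, which commutes with restriction and is an isomorphism for $\ell$-groups.

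The element $x$ has rank zero and restricts to $n-\mathrm{reg}_{P_a}$ on $P$. Thus $1$ and $x$ are linearly independent in $R(P)/\ell$.

Pull-back from the point makes $x$ a class in $\pi_0\bK(BG)$. Its image in $\pi_0\HH_G(\Spec k,\bK_\ell)$ is nonzero by Proposition \ref{detect}. Its image under $\rho_{\Spec k}$ comes from an element of rank zero in $K_0(F)=\Z$, and so vanishes.

Finally, Proposition \ref{detect} and truncation give a map from $\bK(BG)$ to the Eilenberg--MacLane spectrum of $R(P)/\ell$. That spectrum is $\ell$-complete, so the map factors through $\bK(BG)^\wedge_\ell$. Hence $\pi_0(\bK(BG)^\wedge_\ell)/\ell$ has dimension at least two, whereas $\pi_0(\bK(F)^\wedge_\ell)=\Z_\ell$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{B}.}
For a $k$-scheme $X$, the determinant of a class on $X\times C$ gives an $X$-point of $\mathrm{Pic}_{C/k}=C\times\Z$. Projecting to $C$, we get a homomorphism
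\[
d:K_0(X\times C)\to C(X),
\]
natural in $X$. Let $\delta$ be the class of a line bundle on $C_F$ for which $d(\delta)\in C(F)$ is the generic point.

Suppose that the pull-back of $\delta$ is congruent mod $\ell$ to the image of a class $y$. The variety $U_a^s/G_a$ is unirational, so the morphism $d(y)$ from it to $C$ is constant. The scheme $U_a^s\times_{G_a}\Spec F_a$ has an $F$-point, as in Lemma \ref{target}. Restricting to that point gives $d(\delta)\in C(k)+\ell\, C(F)$. But $C(F)/C(k)=\mathrm{End}(C)$, and $d(\delta)$ corresponds to the identity. The identity has degree one, so it is not divisible by $\ell$.\qed

\begin{remark}
The proof in \cite[\S3]{CJ} computes Nisnevich stalks by asserting that the cover $U\to U/G_a$ splits into $|G_a|$ components over every henselian local ring of $U/G_a$. This is true for \emph{strict} henselizations. For $U=U_a^s$, the henselization at the generic point is the function field, and its preimage is the connected scheme $\Spec k(U)$. So the reduction to non-equivariant rigidity fails at that step.
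\end{remark}

\section{Rigidity for the K-theory defined by towers of tori}

In this section $G$ is pro-$\ell$. If $G$ acts on a noetherian $k$-scheme $X$ through a finite quotient, $\bK^G(X)$ denotes the K-theory of coherent sheaves with continuous $G$-action. For a pro-scheme with flat transition maps we take the colimit. Thus $\bK^G(\Spec\bar F)=\bK(F)$. A \emph{character} now means a representation of dimension one.

\subsection{Towers and the abelian case}

Fix compatible primitive $\ell^i$-th roots of unity. A continuous homomorphism $G\to\Sigma_n\ltimes\Z_\ell^n$ defines a \emph{tower} $\{T(i)\}_{i\ge0}$ of rank $n$. Here $T(i)=\Gm^n$, the group acts through $\Sigma_n\ltimes\mu_{\ell^i}^n$, and the transition maps are $\ell$-th powers. The pro-scheme $\cE$ is the product of countably many copies of each tower. A \emph{stage} of $\cE$ is a term of this pro-scheme, that is, a finite product of terms of towers.

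Let $\psi$ be a character of an open subgroup $H$. By Kummer theory it has the form $h\mapsto h(f^{1/\ell^i})/f^{1/\ell^i}$, and choosing further roots of $f$ lifts it to a homomorphism $H\to\Z_\ell$. Inducing this lift gives a tower in which one coordinate of $T(i)$ trivializes the $H$-line bundle $\psi$. Hence
\begin{equation}\label{trivial}
\text{\emph{every character of an open subgroup is trivial on some stage of $\cE$.}}
\end{equation}
If $H=G$, a tower of rank one suffices. This construction, and the case $X=\Spec\bar F$ of the next lemma, are due to Carlsson \cite{C13}.

\begin{lemma}\label{acyclic}
Suppose that every representation of every open subgroup becomes a trivial equivariant bundle on the pro-scheme $X$. Then $\bK^G(X)\to\bK^G(X\times\cE')$ is a mod-$\ell$ equivalence for any product $\cE'$ of towers. In particular this holds for $X=\Spec\bar F$.
\end{lemma}

\begin{proof}
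Adding one factor at a time and passing to the colimit, we may take $\cE'$ to be a single tower. Embed $T(i)$ in $V(i)=\mathbb A^n$. The transition maps extend to flat maps $q:V(i+1)\to V(i)$. By localization and homotopy invariance, the fibre of our map is the colimit of the K-theories of sheaves on $X\times V(i)$ supported off $X\times T(i)$.

Filter by the number of vanishing coordinates, which $q$ preserves. By d\'evissage the layers are finite sums of spectra $\bK^H(X\times O_I(i))$. Here $I$ is a non-empty set of coordinates, $H$ is its stabilizer, and $O_I(i)$ is the locus where exactly those coordinates vanish. We have
\[
q^{-1}O_I(i)=O_I(i+1)\times\Spec A,\qquad A=k[x_j:j\in I]/(x_j^\ell).
\]
Filtering $A$ by degree shows that the transition map of a layer is a pull-back followed by multiplication by the $H$-representation $A$. By hypothesis this is multiplication by $\ell^{|I|}$. So the colimit of each layer vanishes mod $\ell$.

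For $X=\Spec\bar F$ the hypothesis is Hilbert's Theorem 90.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C} for abelian $G$.}
Choose elements $f_j\in F^\times$, $j\in J$, forming a basis of $F^\times/\ell$, and compatible $\ell$-power roots of them. They define a map $G\to\Z_\ell^J$. Its dual is a map of divisible $\ell$-primary groups that is bijective on $\ell$-torsion, so it is an isomorphism.

Let $X$ be the product of the corresponding towers of rank one. The roots define an equivariant map $\Spec\bar F\to X$. The induced map $\bK^G(X)\to\bK(F)$ is pull-back along $(f_j):\Spec F\to X/G=\Gm^J$.

By \cite{Voe}, the mod-$\ell$ motivic cohomology $H^{p,q}$ of a field containing $k$ is its Galois cohomology $H^p$ for $p\le q$, and is zero for $p>q$. For $F$ it is therefore the exterior algebra on the $f_j$ over the motivic cohomology of $k$. The same description holds for $\Gm^J$, with the coordinates as generators. The motivic spectral sequence \cite{FS}, which here has finitely many nonzero terms in each total degree, shows that $\bK^G(X)\to\bK(F)$ is a mod-$\ell$ equivalence.

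Every representation of an open subgroup is a sum of characters that extend to $G$. So both $X$ and $\cE$ satisfy the hypothesis of Lemma \ref{acyclic}. Factor $\eta$ as
\[
\bK^G(\cE)\to\bK^G(\cE\times X)\to\bK^G(\cE\times\Spec\bar F).
\]
By that lemma, mod $\ell$ the first map is an equivalence and the second is identified with $\bK^G(X)\to\bK(F)$.\qed

\subsection{Geometric fixed points}

To treat non-abelian groups we discard everything induced from proper subgroups. This is the geometric fixed point construction of equivariant stable homotopy theory \cite{LMS}, which we describe directly.

Let $S=\coprod_HG/H$, where $H$ runs over the open subgroups of index $\ell$. These subgroups are normal, and every proper open subgroup lies in one of them. Define $\bK^G(S^n\times X)$ using sheaves supported on finitely many copies of $X$. Direct images make $\bK^G(S^{\bullet+1}\times X)$ a simplicial spectrum, with realization $B(X)$. Define $\Phi(X)$ by the cofibre sequence of connective spectra
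\begin{equation}\label{cofibre}
B(X)\longrightarrow\bK^G(X)\longrightarrow\Phi(X).
\end{equation}
Flat pull-back, finite direct image, additivity, localization and homotopy invariance are available in each simplicial degree, compatibly with the direct images, and so pass to $\Phi$. Moreover,
\begin{equation}\label{vanish}
\text{\emph{$\Phi(X)\simeq*$ if $X$ maps to a finite $G$-set without fixed points.}}
\end{equation}
Indeed, $X$ then has an equivariant map to $S$, which gives $S^{\bullet+1}\times X\to X$ an extra degeneracy.

\begin{lemma}\label{norm}
Let $G$ act on $V=\mathbb A^n$ by monomial matrices, permuting the coordinate axes transitively, and let $T=\Gm^n\subset V$. Let $L$ be the character for which $\Nm=x_1\cdots x_n:V\to L$ is equivariant. Then for every $X$,
\[
\Nm^*:\Phi(X\times(L-0))\longrightarrow\Phi(X\times T)
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
The map $\Nm$ is flat, and $Z=\Nm^{-1}(0)$ is the union of the coordinate hyperplanes. By localization and homotopy invariance, it suffices to show that the pull-back $p^*:\Phi(X)\to\Phi(X\times Z)$ is an equivalence.

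For $0<r<n$, the $G$-set of $r$-element sets of coordinates has no fixed point. Stratify $Z-0$ by the number of vanishing coordinates. Then \eqref{vanish} gives $\Phi(X\times(Z-0))\simeq*$. So direct image from the origin, $i_*:\Phi(X)\to\Phi(X\times Z)$, is an equivalence.

Let $Z_I$ be the subspace where the coordinates in $I$ vanish. The tensor product of the complexes $k[x_j]\to k$ resolves the ideal $(\Nm)$. This gives an equivariant exact sequence
\[
0\to\mathcal O_Z\to\mathcal M_1\to\cdots\to\mathcal M_n\to0,\qquad \mathcal M_r=\bigoplus_{|I|=r}\mathcal O_{Z_I}\otimes\det(k^I).
\]
By additivity, $p^*$ is the alternating sum of the external products with the $\mathcal M_r$. For $r<n$ this product factors through $\Phi(X\times\coprod_{|I|=r}Z_I)\simeq*$. The sheaf $\mathcal M_n$ is a character supported at the origin. So, up to sign, $p^*$ is $i_*$ composed with tensoring by a character.
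\end{proof}

Given a stage $T$, apply $\Nm$ to each orbit of coordinates. This gives a map $T\to T'=\prod_j(L_j-0)$, where the $L_j$ are characters of $G$. Lemma \ref{norm}, applied to one factor at a time, gives
\begin{equation}\label{abelianize}
\Phi(T')\xrightarrow{\ \simeq\ }\Phi(T).
\end{equation}
The transition maps between stages are composed of projections and $\ell$-th powers, so they induce compatible flat maps between the $T'$.

The gain is that the closed commutator subgroup $D$ of $G$ acts trivially on $T'$, as it does on $S$. For each $G$-invariant character $\lambda$ of $D$, the sheaves on which $D$ acts by $\lambda$ therefore split off as a direct factor. We obtain natural summands $B_\lambda(T')$ and $\Phi_\lambda(T')$, and likewise for $\pt=\Spec k$.

\subsection{An invariant attached to a Heisenberg representation}

From now on $G$ is non-abelian.

\begin{lemma}\label{heis}
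There are an open normal subgroup $N$ with $G/N\cong(\Z/\ell)^2$ and an irreducible representation $\sigma$ of $G$, of dimension $\ell$, on which $N$ acts by scalars.
\end{lemma}

\begin{proof}
Let $Q$ be a non-abelian finite quotient of $G$ of least order. Its commutator subgroup is central of order $\ell$, so its quotient $\bar Q$ by the centre is elementary abelian. An irreducible representation of $Q$ of dimension greater than one is a projective representation of $\bar Q$. Its class in
\[
H^2(\bar Q,k^\times)\cong\Lambda^2H^1(\bar Q,\Z/\ell)
\]
is nonzero and inflates to zero on $G$. Here the isomorphism is given by cup product. The map $H^2(G,\mu_\ell)\to H^2(G,k^\times)$ is injective, because characters of $G$ have $\ell$-th roots. Hence the cup product $\Lambda^2(F^\times/\ell)\to H^2(G,\mu_\ell)$ has a nonzero kernel.

By the Merkurjev--Suslin theorem \cite{MS}, that kernel is spanned by the elements $f\wedge(1-f)$. So for some $f$, the elements $f$ and $1-f$ are independent in $F^\times/\ell$. They define a surjection $G\to(\Z/\ell)^2$ along which $H^2((\Z/\ell)^2,k^\times)$ inflates to zero. An irreducible $\ell$-dimensional projective representation of $(\Z/\ell)^2$ therefore lifts to a representation $\sigma$ of $G$.
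\end{proof}

The group $D\subseteq N$ acts on $\sigma$ by a $G$-invariant character $\lambda\ne1$. Fix distinct subgroups $H_1,H_2$ of index $\ell$ containing $N$. Each acts on $\sigma$ by commuting matrices, so
\[
\sigma\cong\Ind_{H_1}^G\psi_1\cong\Ind_{H_2}^G\psi_2
\]
for some characters $\psi_i$ of $H_i$. A \emph{twist} of $\sigma$ is its tensor product with a character of $G$. Let $c:R(G)\to\Z/\ell$ be the additive map that is $1$ on twists of $\sigma$ and $0$ on all other irreducible representations.

\begin{lemma}\label{count}
If $H\ne H'$ have index $\ell$ and $N'=H\cap H'$, then $c(\Ind_{N'}^G\tau)=0$ for every representation $\tau$ of $N'$.
\end{lemma}

\begin{proof}
If $N'=N$, each twist of $\sigma$ restricts to $\ell$ copies of a character of $N'$. By Frobenius reciprocity its multiplicity in $\Ind\tau$ is divisible by $\ell$.

If $N'\ne N$, some character $\theta$ of $G/N'$ is non-trivial on $N$. Tensoring with $\theta$ fixes $\Ind\tau$. It changes the scalars by which $N$ acts on a twist of $\sigma$, so it permutes the isomorphism classes of twists in orbits of size $\ell$. Their total multiplicity is therefore divisible by $\ell$.
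\end{proof}

In a tower of rank one, $G$ acts trivially on $T(0)=\Gm$. We call the class of its coordinate in $K_1^G(\cE)$ a \emph{Kummer unit}.

\begin{proposition}\label{nu}
There is a nonzero homomorphism $\nu:K_1^G(\cE)\to\Z/\ell$ that vanishes on all Kummer units.
\end{proposition}

\begin{proof}
\emph{Step 1: the point.} The group $\pi_0B(\pt)$ is the quotient of $K_0^G(S)=\bigoplus_HR(H)$ that identifies the two direct images of each class on $S\times S$. Define $\phi:\bigoplus_HR(H)\to\Z/\ell$ to be $c\circ\Ind_{H_1}^G$ on $R(H_1)$ and zero on the other summands.

The two images of a class on $G/H\times G/H$ lie in $R(H)$ and have the same induction to $G$. For $H\ne H'$, both images of a class on $G/H\times G/H'=G/(H\cap H')$ are killed by $\phi$, by Lemma \ref{count}. So $\phi$ descends to $\pi_0B(\pt)$. It is invariant under tensoring with characters of $G$. With $\partial$ the boundary map of \eqref{cofibre}, put
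\[
\nu=\phi\circ\partial:\pi_1\Phi_\lambda(\pt)\to\Z/\ell .
\]

\emph{Step 2: extension to the stages.} An irreducible representation on which $D$ acts by $\lambda$ has dimension greater than one. As $G$ is pro-$\ell$, it is induced from a subgroup of index $\ell$. Hence $\pi_0\Phi_\lambda(\pt)=0$.

Build $T'$ from the point one factor at a time, using the localization sequences
\[
\Phi_\lambda(X)\xrightarrow{1-L_j^{-1}}\Phi_\lambda(X)\longrightarrow\Phi_\lambda(X\times(L_j-0)).
\]
By induction, $\pi_0\Phi_\lambda(T')=0$, and $\pi_1\Phi_\lambda(T')$ is the quotient of $\pi_1\Phi_\lambda(\pt)$ by the images of the $1-L_j^{-1}$. So $\nu$ factors uniquely through $\pi_1\Phi_\lambda(T')$. Using \eqref{abelianize}, we extend it to
\[
K_1^G(T)\to\pi_1\Phi(T)\cong\pi_1\Phi(T')\to\pi_1\Phi_\lambda(T')\xrightarrow{\ \nu\ }\Z/\ell .
\]
By uniqueness these maps are compatible with the transition maps, and they define $\nu$ on $K_1^G(\cE)$. The summand $\pi_1\Phi_1(T')$, belonging to the trivial character of $D$, is sent to zero. In particular Kummer units are sent to zero.

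\emph{Step 3: $\nu$ is nonzero.} By \eqref{trivial}, choose a stage $T$ such that $\psi_1$ and $\psi_2$ are trivial on $T$, and all characters of $G/N$ are trivial on $T'$. The latter is possible because factors of rank one are unchanged in $T'$. Consider the following classes, supported on $G/H_1\sqcup G/H_2$:
\[
w=\psi_1-\psi_2\in\pi_0B_\lambda(\pt),\qquad v=1_{H_1}-1_{H_2}\in\pi_0B_1(T').
\]
The image of $w$ in $R(G)$ is $\sigma-\sigma=0$. So $w=\partial\tilde w$ for some $\tilde w\in\pi_1\Phi_\lambda(\pt)$, and $\nu(\tilde w)=c(\sigma)=1$.

Each $\Ind_{H_i}^G1$ is a sum of $\ell$ characters of $G/N$, so the image of $v$ in $K_0^G(T')$ is $\ell-\ell=0$. Hence $v=\partial\tilde v$ for some $\tilde v\in\pi_1\Phi_1(T')$, and $\nu(\tilde v)=0$.

The classes $w$ and $v$ become equal on $T$. Therefore $\tilde w-\tilde v\in\pi_1\Phi(T)$ lifts to some $\xi\in K_1^G(T)$, and $\nu(\xi)=1$.
\end{proof}

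\noindent{\bf Proof of Theorem \ref{C} for non-abelian $G$.}
Choose $\xi\in K_1^G(\cE)$ with $\nu(\xi)=1$. By Lemma \ref{acyclic},
\[
\pi_1\big(\bK^G(\cE\times\Spec\bar F)/\ell\big)=\pi_1(\bK(F)/\ell)=F^\times/\ell .
\]
Let $f\in F^\times$ represent the image of $\xi$, and take the tower of rank one defined by the $\ell$-power roots of $f$. Let $x_0$ and $x_1$ be the coordinates of $T(0)$ and $T(1)$. Then $x_1/f^{1/\ell}$ is an invariant unit on $T(1)\times\Spec\bar F$, with $\ell$-th power $x_0/f$. So the Kummer unit $[x_0]$ also maps to $f$.

Thus $\xi-[x_0]$ lies in the kernel of $\eta/\ell$. It is nonzero in $K_1^G(\cE)/\ell\subseteq\pi_1(\bK^G(\cE)/\ell)$, because $\nu(\xi-[x_0])=1$.\qed

\begin{thebibliography}{LMS}
\bibitem[AS]{AS} M. F. Atiyah and G. B. Segal, \emph{Equivariant K-theory and completion}, J. Differential Geom. 3 (1969).
\bibitem[Bou]{Bou} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).
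\bibitem[C11]{C11} G. Carlsson, \emph{Derived representation theory and the algebraic K-theory of fields}, J. Topol. 4 (2011); arXiv:0810.4826.
\bibitem[C13]{C13} G. Carlsson, \emph{A geometric reformulation of the representational assembly conjecture for the K-theory of fields with pro-$l$ absolute Galois group}, arXiv:1309.5649.
\bibitem[CJ]{CJ} G. Carlsson and R. Joshua, \emph{Algebraic K-theory of geometric fields: rigidity}; first posted as \emph{Galois descent for completed algebraic K-theory}, arXiv:1309.6045.
\bibitem[FS]{FS} E. Friedlander and A. Suslin, \emph{The spectral sequence relating algebraic K-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[Law]{Law} T. Lawson, \emph{Completed representation ring spectra of nilpotent groups}, Algebr. Geom. Topol. 6 (2006).
\bibitem[LMS]{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
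\bibitem[MS]{MS} A. Merkurjev and A. Suslin, \emph{K-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).
\bibitem[MV]{MV} F. Morel and V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.
\bibitem[Sus]{Sus} A. Suslin, \emph{On the K-theory of algebraically closed fields}, Invent. Math. 73 (1983).
\bibitem[Tab]{Tab} G. Tabuada, \emph{Noncommutative rigidity}, Math. Z. 289 (2018).
\bibitem[Th]{Th} R. W. Thomason, \emph{Algebraic K-theory of group scheme actions}, Ann. of Math. Stud. 113 (1987).
\bibitem[Tot]{Tot} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem[Voe]{Voe} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
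\end{thebibliography}
\end{document}
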